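\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\DS}{\Delta_{M,\cS}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\cl}{cl}

\title[$q$-matroid complexes with forbidden subspaces]{Shellability and Homology of $q$-matroid complexes with forbidden subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35, 05E45, 52B22, 94B05}

\begin{document}

\begin{abstract}
The independent subspaces of a $q$-matroid of rank $r$ on $\Fq^n$ are known to form a shellable $q$-complex. We show that it remains shellable of dimension $r$ when any fewer than $q^{n-r}$ nonzero subspaces are deleted, together with all faces containing them. This is the best possible bound in terms of $q$, $n$ and $r$. For an individual $q$-matroid, the natural limit is the least number $\delta$ of bases containing an independent subspace of dimension $r-1$. We prove shellability up to this limit when the deleted subspaces are bases, and for arbitrary subspaces when the $q$-matroid is uniform. For $q\ge3$, we prove Cohen--Macaulayness over $\QQ$ up to this limit in all cases.
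\end{abstract}

\maketitle

\section{Introduction}

A shelling builds a pure simplicial complex one facet at a time, each new facet being attached along a union of its maximal proper faces. A complex with a shelling is Cohen--Macaulay and is homotopy equivalent to a wedge of spheres. One may ask how stable these properties are. Following Baclawski \cite{Bac}, a complex is \emph{$k$-Cohen--Macaulay} if it stays Cohen--Macaulay of the same dimension whenever fewer than $k$ vertices are removed. For the independent sets of a matroid, the largest such $k$ is the size of a smallest cocircuit; see \cite{Sw}. The reason is that deleting elements from a matroid gives a matroid again, so only the rank has to be watched.

We study this question for $q$-complexes, in which subsets are replaced by subspaces of $\Fq^n$. Their shellability was defined by Alder \cite{Alder}. Ghorpade, Pratihar and Randrianarisoa \cite[Theorem 4.4]{GPR} proved that the $q$-complex $\Delta_M$ of independent subspaces of a $q$-matroid $M$ is shellable, using a lexicographic order. With Verdure and Wilson \cite{GPRVW}, they later showed that its order complex is shellable too, and determined its homology. Its Euler characteristic is studied in \cite{JPR}, and the shellability results are extended to matroids in power lattices in \cite{PRS}. The classical argument for stability is not available here. Deleting even two points from $\Delta_M$ usually leaves a $q$-complex that does not come from a $q$-matroid, and the lexicographic order can cease to be a shelling after a deletion (Remark~\ref{rem:lex}).

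Let $M$ have rank $r\ge1$, let $\cS$ be a set of nonzero subspaces, and let $\DS$ consist of the independent subspaces that contain no member of $\cS$. Let $\delta(M)$ be the least number of bases containing an independent subspace of dimension $r-1$. It satisfies $q^{n-r}\le\delta(M)<2q^{n-r}$, and a suitable set $\cS$ of size $\delta(M)$ prevents $\DS$ from being pure of dimension $r$. We prove that $\DS$ is shellable of dimension $r$ in each of the following cases (Corollary~\ref{cor:main} and Theorem~\ref{thm:bases}).
\begin{enumerate}
\item[(i)] $|\cS|<q^{n-r}$.
\item[(ii)] $|\cS|<\delta(M)$, and $M$ is uniform or $n-r\le 2$.
\item[(iii)] $|\cS|<\delta(M)$, and the members of $\cS$ are bases.
\end{enumerate}
None of these bounds can be increased. The shellability of $\Delta_M$ is the case $\cS=\emptyset$, and we do not use it in the proofs. We do not know whether $|\cS|<\delta(M)$ alone implies shellability. We do prove that for $q\ge 3$ it implies that $\DS$ is Cohen--Macaulay over $\QQ$ (Theorem~\ref{thm:CM}).

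These results have a meaning for codes. For the $q$-matroid of a rank metric code, $\delta(M)$ is an explicit function of the minimum distance. Case (ii) shows that the linear codes of dimension at most $r$ with a prescribed minimum distance form a shellable $q$-complex throughout the range of the Gilbert--Varshamov sphere-covering condition. When $M$ is uniform and $\cS$ consists of points, the mere existence of a face of dimension $r$ in (ii) is the bound of Bose and Burton \cite{BB}. The closest topological result that we know is the theorem of Adiprasito and Bj\"orner \cite{AB} on filtered geometric lattices. In that same situation it gives homotopy Cohen--Macaulayness, though not shellability, under the stronger assumption $|\cS|<(q^n-1)/(q^r-1)$; see Remark~\ref{rem:AB}.

Section~\ref{sec:prelim} contains definitions and elementary facts. In Section~\ref{sec:cover} we show how to assemble a shelling from shellings of hyperplane sections. The shellability theorems are proved in Section~\ref{sec:shell}, and their consequences for homology are given in Section~\ref{sec:hom}. Section~\ref{sec:CM} proves the result on Cohen--Macaulayness and ends with the cases that remain open.

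\section{Preliminaries}\label{sec:prelim}

Let $q$ be a prime power and $E=\Fq^n$. We write $\Sigma(U)$ for the set of subspaces of a vector space $U$. A \emph{point} of $U$ is a subspace of dimension $1$, and a \emph{hyperplane} of $U$ is a subspace of codimension $1$. Put $[k]:=(q^k-1)/(q-1)$ for $k\ge0$. The definitions below will also be applied to subspaces and quotients of $E$.

\begin{defn}
A \emph{$q$-complex} is a set $\Delta\subseteq\Sigma(E)$ closed under taking subspaces. Its elements are \emph{faces} and its maximal elements are \emph{facets}. It is \emph{pure of dimension $r$} if it is nonempty and all its facets have dimension $r$. In that case, a linear order on the facets is a \emph{shelling} if the following holds.
\begin{enumerate}
\item[($\star$)] Whenever a facet $F'$ precedes a facet $F$, some hyperplane of $F$ contains $F\cap F'$ and lies in a facet that precedes $F$.
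\end{enumerate}
If a shelling exists, then $\Delta$ is \emph{shellable of dimension $r$}. For a subspace $U$ we put $\Delta|U:=\Delta\cap\Sigma(U)$.
\end{defn}

Condition ($\star$) is equivalent to the usual definition, by \cite[Lemma 4.3]{GPR}. It holds for every order if $r=1$, or if all facets lie in one subspace of dimension $r+1$.

\begin{defn}
A \emph{$q$-matroid} is a pair $M=(E,\rho)$, where $\rho:\Sigma(E)\to\ZZ$ is increasing and satisfies
\[
0\le\rho(A)\le\dim A\quad\text{and}\quad\rho(A+A')+\rho(A\cap A')\le\rho(A)+\rho(A')
\]
for all $A,A'$. The \emph{nullity} of $A$ is $\nu(A):=\dim A-\rho(A)$, and $A$ is \emph{independent} if $\nu(A)=0$ and \emph{dependent} otherwise. The \emph{rank} of $M$ is $r:=\rho(E)$. Independent subspaces of dimension $r$ are \emph{bases}, and those of dimension $r-1$ will be called \emph{ridges}.
\end{defn}

We use the following basic facts; see Jurrius and Pellikaan \cite{JP}. The nullity is increasing. The independent subspaces form a pure $q$-complex $\Delta_M$ of dimension $r$. Among the subspaces that contain $A$ and have the same rank as $A$, there is a largest one, denoted by $\cl(A)$. The restriction $M|W$ to a subspace $W$ is a $q$-matroid, and so is the \emph{truncation} $(E,\min\{\rho,r-1\})$. If $A$ is independent, then the independent subspaces of the contraction $M/A$ are the $U/A$ with $A\subseteq U\in\Delta_M$. The \emph{uniform} $q$-matroid of rank $r$ is given by $\rho(A)=\min\{\dim A,r\}$.

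From now on, $M$ is a $q$-matroid on $E$ of rank $r\ge1$, and $c:=n-r$.

\begin{defn}
The \emph{degree} $\deg X$ of a ridge $X$ is the number of bases containing it. We put
\[
\delta(M):=\min_X\deg X\qquad\text{and}\qquad e=e(M):=\max\{\nu(A):\rho(A)<r\}.
\]
\end{defn}

Thus $0\le e\le c$, and $e=0$ if $M$ is uniform.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] $\delta(M)=[c+1]-[e]$. In particular, $q^c\le\delta(M)\le[c+1]<2q^c$.
\item[(b)] If $A$ is independent and $\dim A<r$, then $\delta(M/A)\ge\delta(M)$.
\item[(c)] If $W$ has rank $r$ and dimension $r+k$, then $\delta(M|W)\ge[k+1]-[\min\{e,k\}]$.
\item[(d)] If $W$ has rank $r$ and dimension $r+1$, then it has a subspace $C_W$ such that a subspace of $W$ is dependent if and only if it contains $C_W$.
\end{enumerate}
\end{lem}

\begin{proof}
The bases containing a ridge $X$ correspond to the points of $E/X$ outside $\cl(X)/X$. So $\deg X=[c+1]-[\nu(\cl X)]$. Every subspace of rank less than $r$ lies in $\cl(X)$ for some ridge $X$, and (a) follows. For (b), a ridge $X/A$ of $M/A$ has the same degree as $X$. Part (c) follows from (a), since $e(M|W)\le\min\{e,k\}$. In (d), if $A,A'\subseteq W$ are dependent, then
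$\nu(A\cap A')\ge\nu(A)+\nu(A')-\nu(A+A')\ge1$.
So we can take for $C_W$ the intersection of all dependent subspaces of $W$.
\end{proof}

\begin{exa}\label{exa:delta}
(i) Let $L\subseteq E$ have dimension $c$, and put $\rho(A):=\dim (A+L)/L$. This $q$-matroid has rank $r$, with $e=c$ and $\delta(M)=q^{c}$.

(ii) Let $M$ be the $q$-matroid of an $\mathbb{F}_{q^m}$-linear code of length $n$, dimension $r$ and minimum rank distance $d$; see \cite{JP}. Here $\rho(A)<r$ exactly when some nonzero codeword is orthogonal to $A$. The largest such $A$ has dimension $n-d$ and rank $r-1$. Hence $e=n-r+1-d$ is the Singleton defect of the code, and $\delta(M)=q^{e}[d]$.
\end{exa}

\begin{defn}
Let $\cS$ be a set of nonzero subspaces of $E$. The \emph{weight} $w(A)$ of a subspace $A$ is the number of members of $\cS$ contained in $A$. The \emph{deletion} of $\cS$ from $\Delta_M$ is the $q$-complex
\[
\DS:=\{A\in\Delta_M: w(A)=0\}.
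\]
\end{defn}

The following observation will be used often. If $w(A)=0$, then a member $S$ of $\cS$ lies in at most one of the subspaces of dimension $\dim A+1$ containing $A$, because such a subspace must equal $A+S$.

\begin{lem}\label{lem:pure}
If $|\cS|<\delta(M)$, then $\DS$ is pure of dimension $r$. On the other hand, for each $k$ with $1\le k\le r$, there is a set $\cS$ of $\delta(M)$ independent subspaces of dimension $k$ such that $\DS$ is not pure of dimension $r$.
\end{lem}

\begin{proof}
The zero subspace is a face of $\DS$. Let $A$ be any face with $\dim A<r$, and choose a ridge $X\supseteq A$ of $M$. Write the bases containing $X$ as $X+p_i$, where the $p_i$ are points and $1\le i\le\deg X$. The subspaces $A+p_i$ are distinct, independent, and of dimension $\dim A+1$. At most $|\cS|<\deg X$ of them have positive weight. So $A$ is not a facet.

For the second assertion, take a ridge $X$ of degree $\delta(M)$. In each basis containing $X$, choose a $k$-dimensional subspace not contained in $X$. If $\cS$ is the set of chosen subspaces, then $X$ is a facet of $\DS$.
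\end{proof}

\section{Hyperplane Covers}\label{sec:cover}

A subspace that does not lie in a given hyperplane meets it in codimension one. For this reason, shellings of hyperplane sections can be combined without any compatibility between them.

\begin{lem}\label{lem:cover}
Let $\Delta$ be a pure $q$-complex of dimension $r\ge1$ on a vector space $W$. Let $H_1,\dots,H_m$ be hyperplanes of $W$ such that each $\Delta|H_i$ is shellable of dimension $r$ and each facet of $\Delta$ lies in some $H_i$. Then $\Delta$ is shellable.
\end{lem}

\begin{proof}
Fix a shelling of each $\Delta|H_i$. Define the \emph{index} of a facet $F$ as the least $i$ with $F\subseteq H_i$. Order the facets by increasing index, and order those of index $i$ as in the shelling of $\Delta|H_i$. Suppose that $F'$ precedes $F$, and let their indices be $j$ and $i$, respectively.

If $j<i$, then $F\not\subseteq H_j$. So $F\cap H_j$ is a hyperplane of $F$, and it contains $F\cap F'$. Since $\Delta|H_j$ is pure of dimension $r$, this hyperplane lies in a facet of $\Delta$ contained in $H_j$. That facet has index at most $j$, and so it precedes $F$.

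If $j=i$, then some hyperplane of $F$ contains $F\cap F'$ and lies in a facet $F''$ that comes before $F$ in the shelling of $\Delta|H_i$. The index of $F''$ is at most $i$, and so $F''$ precedes $F$ in our order as well. This proves ($\star$).
\end{proof}

The hyperplanes that we need are found by averaging.

\begin{lem}\label{lem:average}
Let $B\subseteq W$ be subspaces with $w(B)=0$ and $\dim W/B=k\ge1$. Then $B$ lies in a hyperplane $H$ of $W$ with $w(H)\le w(W)\,[k-1]/[k]$.
\end{lem}

\begin{proof}
There are $[k]$ hyperplanes of $W$ containing $B$. A member $S\subseteq W$ of $\cS$ lies in at most $[k-1]$ of them, because $B+S\ne B$. So their weights add up to at most $w(W)\,[k-1]$.
\end{proof}

\section{Shellability of Deletions of $q$-Matroid Complexes}\label{sec:shell}

\subsection{Deleting Arbitrary Subspaces}
Define
\[
\theta(M):=\begin{cases}[c+1]&\text{if } e=0,\\ q^e\,[c]/[e]&\text{if } e\ge1.\end{cases}
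\]

\begin{thm}\label{thm:main}
Let $M$ be a $q$-matroid on $\Fq^n$ of rank $r\ge1$, and let $\cS$ be any set of nonzero subspaces with $|\cS|<\theta(M)$. Then $\DS$ is shellable of dimension $r$.
\end{thm}

\begin{proof}
Put $\Delta:=\DS$. If $c=0$, then $\cS$ is empty and $\Delta$ has a single facet. So let $c\ge1$. We first check that
\begin{equation}\label{eq:num}
|\cS|\,\frac{[k]}{[c]}<[k+1]-[\min\{e,k\}]\qquad\text{for }1\le k\le c.
\end{equation}
If $e=0$, then $|\cS|\le[c+1]-1=q[c]$, so the left side is at most $q[k]<[k+1]$. If $e\ge1$, then the left side is less than $q^e[k]/[e]$. For $k\le e$, this is at most $q^k=[k+1]-[k]$, because $[k]/q^k$ increases with $k$. For $k>e$, it is at most $q^e[k-e+1]=[k+1]-[e]$, because $[k]\le[e]\,[k-e+1]$. This proves \eqref{eq:num}.

Call a subspace $W$ of dimension $r+k$ \emph{sparse} if
\[
\rho(W)=r\qquad\text{and}\qquad w(W)\le|\cS|\,[k]/[c].
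\]
We show by induction on $k$ that $\Delta|W$ is shellable of dimension $r$ for every sparse $W$. This suffices, since $E$ is sparse.

If $k=0$, then $W$ is a basis of weight $0$ and $\Delta|W=\Sigma(W)$. Let $k\ge1$. The $q$-complex $\Delta|W$ is the deletion of $w(W)$ subspaces from $\Delta_{M|W}$. By \eqref{eq:num} and Lemma~\ref{lem:basic}(c), we have $w(W)<\delta(M|W)$. So $\Delta|W$ is pure of dimension $r$, by Lemma~\ref{lem:pure}. By Lemma~\ref{lem:average}, each of its facets lies in a hyperplane $H$ of $W$ with
\[
w(H)\le w(W)\,\frac{[k-1]}{[k]}\le|\cS|\,\frac{[k-1]}{[c]}.
\]
This $H$ contains a basis, and so it is sparse. By the induction hypothesis, $\Delta|H$ is shellable of dimension $r$. Now Lemma~\ref{lem:cover} shows that $\Delta|W$ is shellable.
\end{proof}

\begin{cor}\label{cor:main}
The $q$-complex $\DS$ is shellable of dimension $r$ if
\begin{enumerate}
\item[(i)] $|\cS|<q^{n-r}$, or
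\item[(ii)] $|\cS|<\delta(M)$ and $e(M)\in\{0,1,n-r\}$.
\end{enumerate}
The condition on $e(M)$ holds if $M$ is uniform or if $n-r\le2$. The bound in {\rm(i)} is the best possible for every $q,n,r$, and the bound in {\rm(ii)} is the best possible for every such $M$.
\end{cor}

\begin{proof}
Since $[k]/q^k$ increases with $k$, we have $\theta(M)\ge q^c$. Lemma~\ref{lem:basic}(a) gives $\theta(M)=\delta(M)$ when $e\in\{0,1,c\}$. Optimality follows from Lemma~\ref{lem:pure} and Example~\ref{exa:delta}(i).
\end{proof}

\begin{cor}\label{cor:GV}
Let $1\le r\le n$, and let $T\subseteq\Fq^n$ be a nonempty set that is closed under multiplication by scalars. If $|T|<q^{n-r+1}$, then the subspaces of dimension at most $r$ that meet $T$ only in $0$ form a shellable $q$-complex of dimension $r$. In particular, this holds for the linear codes of dimension at most $r$ having no nonzero word of Hamming weight less than $d$, provided that
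\[
\sum_{i=0}^{d-1}\binom ni(q-1)^i<q^{n-r+1}.
\]
\end{cor}

\begin{proof}
Take $M$ uniform, and let $\cS$ be the set of points contained in $T$. Then $|\cS|=(|T|-1)/(q-1)<[n-r+1]=\delta(M)$.
\end{proof}

\subsection{Deleting Bases}
When only bases are deleted, we can reach $\delta(M)$ for every $M$. The proof uses contractions instead of restrictions. It is modelled on the decomposition of a matroid complex at a vertex, due to Provan and Billera \cite{PB}.

\begin{thm}\label{thm:bases}
Let $M$ be a $q$-matroid of rank $r\ge1$, and let $\cS$ be a set of fewer than $\delta(M)$ bases. Then $\DS$ is shellable of dimension $r$. This bound is the best possible for every $M$.
\end{thm}

\begin{proof}
Purity and optimality follow from Lemma~\ref{lem:pure}. We prove shellability by induction on $r$. The case $r=1$ is clear, so let $r\ge2$ and put $\delta:=\delta(M)$.

Each basis containing a fixed ridge has $q^{r-1}$ points outside that ridge. So there are at least $\delta q^{r-1}$ independent points. Counted with multiplicity, the members of $\cS$ contain $|\cS|\,[r]<2\delta q^{r-1}$ points. Hence we can fix an independent point $a$ that lies in at most one member of $\cS$.

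Let $B$ be a basis not containing $a$. Using Lemma~\ref{lem:basic}(d), put $D(B):=(C_{B+a}+a)\cap B$. For a subspace $A\subseteq B$ we have
\begin{equation}\label{eq:D}
A+a\text{ is dependent}\iff C_{B+a}+a\subseteq A+a\iff D(B)\subseteq A.
\end{equation}
In particular $D(B)\ne\{0\}$. Suppose that a basis $B'$ contains $D(B)$. Then $a\not\subseteq B'$, because $D(B)+a$ is dependent. Applying \eqref{eq:D} to $B'$ gives $D(B')\subseteq D(B)$, and then applying it to $B$ gives $D(B')=D(B)$.

Thus the facets of $\DS$ are partitioned into the class of those containing $a$ and, for each subspace $D$ of the form $D(B)$, the class of those containing $D$. Each class can be ordered so that ($\star$) holds within it. This is trivial if $\dim D=r$. In all other cases it follows from the induction hypothesis for $M/a$ or $M/D$, together with Lemma~\ref{lem:basic}(b). List the class of $a$ first, and then the other classes one after another.

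It remains to verify ($\star$) when $F'$ lies in an earlier class than $F$. Put $D:=D(F)$ and $A:=F\cap F'$. Then $D\not\subseteq A$. If $A$ is a hyperplane of $F$, there is nothing to prove. Otherwise, choose a subspace $Y$ of codimension $2$ in $F$ with $A\subseteq Y$ and $D\not\subseteq Y$. Of the $q+1$ hyperplanes $X$ of $F$ containing $Y$, at most one contains $D$. Also $X+a\in\cS$ for at most one of them, by the choice of $a$ and because $X=(X+a)\cap F$. Since $q+1\ge3$, some $X$ has neither property. By \eqref{eq:D}, the subspace $X+a$ is then a facet of $\DS$. It belongs to the first class, and so it precedes $F$.
\end{proof}

\begin{rem}\label{rem:lex}
The lexicographic order of \cite{GPR} does not yield these theorems. Let $M$ be uniform of rank $2$ on $\mathbb{F}_2^4$, so that $\delta(M)=7$, and let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis vectors. Delete the six bases that contain $\mathbf e_4$ and differ from $\langle\mathbf e_1,\mathbf e_4\rangle$. The first two remaining bases in that order are $\langle\mathbf e_1,\mathbf e_4\rangle$ and $\langle\mathbf e_2,\mathbf e_3\rangle$, and they meet only in $0$.
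\end{rem}

\section{Homology of Shellable Deletions}\label{sec:hom}

For a $q$-complex $\Delta$, let $\mathring\Delta$ be the poset of its nonzero faces. We write $\rH_p(\Delta)$ for the reduced homology of the order complex of $\mathring\Delta$. By \cite{McC}, this agrees with the singular homology of $\mathring\Delta$ in the order topology, which is used in \cite{GPR}.

A pure $q$-complex $\Delta$ is \emph{Cohen--Macaulay} over a field if the order complex of $\mathring\Delta$ is. Equivalently, after a largest element $\hat1$ is adjoined to $\Delta$, every open interval has reduced homology over that field only in its top dimension; see \cite{Wachs}. Recall also that the poset of nonzero proper subspaces of an $m$-dimensional space has reduced homology only in degree $m-2$. This is a case of the Solomon--Tits theorem; see \cite[Theorem 5.7]{GPR}.

The next result is a direct application of the work of Bj\"orner and Wachs \cite{BW}; compare \cite{GPRVW,PRS}. We include the argument since our shellings are not lexicographic.

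\begin{pro}\label{pro:order}
Let $\Delta$ be a shellable $q$-complex of dimension $r\ge1$, with $f_k$ faces of dimension $k$. Then the order complex of $\mathring\Delta$ is shellable. Consequently, $\Delta$ is Cohen--Macaulay over every field, and this order complex is homotopy equivalent to a wedge of
\[
\sum_{k=0}^r(-1)^{r-k}q^{k(k-1)/2}f_k
\]
spheres of dimension $r-1$.
\end{pro}

\begin{proof}
A bounded graded poset with a recursive coatom ordering is shellable, and in a finite modular lattice every ordering of the coatoms is recursive \cite[Theorems 3.2 and 5.1]{BW}. The definition of such an ordering has two conditions. The first asks for recursive orderings, with prescribed initial segments, of the intervals below the coatoms. It holds in $\Delta\cup\{\hat1\}$, since these intervals are modular. The second condition is ($\star$). So the order complex is shellable. Its reduced Euler characteristic is
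$\mu(\{0\},\hat1)=-\sum_{A\in\Delta}\mu(\{0\},A)$, where $\mu(\{0\},A)=(-1)^kq^{k(k-1)/2}$ for $k=\dim A$. This gives the number of spheres.
\end{proof}

Thus the homology of $\DS$ is determined by its face numbers in all the cases of Theorems~\ref{thm:main} and~\ref{thm:bases}.

\begin{exa}
Let $\Delta$ consist of the binary linear codes of length $6$ and dimension at most $4$ with no word of Hamming weight $1$. It is not a $q$-matroid complex, because the dependent points of a $q$-matroid are the points of a subspace. It is shellable by Corollary~\ref{cor:GV}. Inclusion--exclusion gives $(f_0,\dots,f_4)=(1,57,480,670,121)$. So the only nonzero reduced homology group is $\rH_3(\Delta)\cong\ZZ^{3288}$. For length $7$ and dimension at most $5$, the hypothesis of Corollary~\ref{cor:GV} just fails. The conclusion fails too, since the Hamming code is a facet of dimension $4$.
\end{exa}

\begin{rem}\label{rem:AB}
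Let $M$ be uniform, and let $\cS$ be a set of fewer than $[n]/[r]$ points. Take an irrational $\gamma$ slightly smaller than $1/[r]$. Assign the value $\gamma-1$ to the points in $\cS$, and $\gamma$ to the other points. Then $E$ has positive total value, and the subspaces of dimension at most $r$ with positive total value are the nonzero faces of $\DS$. So the theorem on filtered geometric lattices in \cite{AB} shows that $\DS$ is homotopy Cohen--Macaulay. Corollary~\ref{cor:main} gives shellability for $|\cS|<[n-r+1]$, and $[n-r+1]>[n]/[r]$ when $1<r<n$.
\end{rem}

\section{Cohen--Macaulayness of Deletions}\label{sec:CM}

We now allow any $M$ and any $\cS$ with $|\cS|<\delta(M)$. We use the method of Garland \cite{Gar}, versions of which for posets of subspaces appear in \cite{KT}. To reach $\delta(M)$, we also have to use the bases of weight $1$, although they are not faces of $\DS$. Homology has real coefficients in this section, unless stated otherwise.

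\subsection{Functions on Flags}
A \emph{$k$-flag} in a $q$-complex $\Gamma$ is a chain $A_1\subset\dots\subset A_k$ of faces with $\dim A_i=i$. There is one $0$-flag, whose last term is taken to be $\{0\}$. Let $V_k(\Gamma)$ be the space of real functions $\psi$ on the $k$-flags such that, for each $i$ with $1\le i<k$, the sum of $\psi$ over $A_i$ vanishes when the other terms are fixed. We give it the standard inner product. For $k\ge 1$, define $\partial:V_k(\Gamma)\to V_{k-1}(\Gamma)$ by
\[
(\partial\psi)(A_1,\dots,A_{k-1}):=\sum_{A_k}\psi(A_1,\dots,A_k),
\]
and let $Z_k(\Gamma)$ be its kernel. Then $\partial\partial=0$. The space $Z_k(\Gamma)$ is exactly the space of reduced $(k-1)$-cycles in the order complex of the nonzero faces of dimension at most $k$.

If $\Gamma'\subseteq\Gamma$, we regard $V_k(\Gamma')$ as a subspace of $V_k(\Gamma)$ by extending functions by zero. This is compatible with $\partial$. For $\psi\in V_k(\Gamma)$ and a subspace $U$, let $\psi_U\in V_k(\Gamma|U)$ be the restriction of $\psi$ to the flags inside $U$. Note that $\|\psi\|^2=\sum_{\dim X=k}\|\psi_X\|^2$.

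Our first inequality comes from the fact that the bases of a matroid of rank $2$ form a complete multipartite graph. That fact plays a similar role in \cite{ALOV}.

\begin{lem}\label{lem:upper}
Let $N$ be a $q$-matroid of rank $m\ge2$, and let $\psi\in Z_{m-1}(\Delta_N)$. Then
\[
\sum_B\|\partial\psi_B\|^2\le\sum_X(\deg X)\,\|\psi_X\|^2,
\]
where $B$ runs over the bases and $X$ over the ridges of $N$. If $N$ is uniform, then the left side equals $\sum_X(\deg X-1)\|\psi_X\|^2$.
\end{lem}

\begin{proof}
Fix an $(m-2)$-flag $\sigma$ with last term $Y$, and put $g(X):=\psi(\sigma,X)$ for the ridges $X\supset Y$. Then $\sum_Xg(X)=0$. Two distinct ridges containing $Y$ lie in exactly one common basis if their closures differ, and in none otherwise. Hence
\[
\sum_{B\supset Y}\Big(\sum_{Y\subset X\subset B}g(X)\Big)^2
=\sum_X(\deg X)\,g(X)^2+\Big(\sum_Xg(X)\Big)^2-\sum_{U}\Big(\sum_{\cl X=U}g(X)\Big)^2,
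\]
where $U$ runs over these closures. The middle term on the right is zero. If $N$ is uniform, then $\cl X=X$, and the last sum is $\sum_Xg(X)^2$. Now sum over $\sigma$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $B$ be a vector space of dimension $k+1\ge2$, let $S$ be a nonzero subspace of $B$, and let $\Lambda:=\{A\in\Sigma(B):S\not\subseteq A\}$. Put $t:=q+1$ if $S=B$, and $t:=q$ otherwise. If $\psi\in V_k(\Lambda)$ is orthogonal to $Z_k(\Lambda)$, then
$\|\partial\psi\|^2\ge(t-1)\|\psi\|^2$.
\end{lem}

\begin{proof}
Each face of $\Lambda$ of dimension $k-1$ lies in at least $t$ faces of dimension $k$. We use induction on $k$. If $k=1$, then $\psi$ is a constant function on at least $t$ points, and so $\|\partial\psi\|^2\ge t\|\psi\|^2$.

Let $k\ge2$, and let $\partial^*$ be the adjoint of $\partial:V_k(\Lambda)\to V_{k-1}(\Lambda)$. Below, $X$ runs over the faces of $\Lambda$ of dimension $k$. The space $V_k(\Lambda)$ is the orthogonal direct sum of the spaces $V_k(\Sigma(X))$, and $\partial$ maps $V_k(\Sigma(X))$ isometrically onto $Z_{k-1}(\Sigma(X))$. Let $P_X$ be the orthogonal projection onto the latter space. For $\varphi\in Z_{k-1}(\Lambda)$ we then have $\|\partial^*\varphi\|^2=\sum_X\|P_X\varphi_X\|^2$.

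The induction hypothesis, for the proper subspaces of $X$, applies to $\varphi_X-P_X\varphi_X$. It gives $q\,\|\varphi_X-P_X\varphi_X\|^2\le\|\partial\varphi_X\|^2$. Lemma~\ref{lem:upper}, for the uniform $q$-matroid of rank $k$ on $B$, gives $\sum_X\|\partial\varphi_X\|^2\le q\|\varphi\|^2$. Therefore
\[
\|\partial^*\varphi\|^2\ge\sum_X\|\varphi_X\|^2-\frac1q\sum_X\|\partial\varphi_X\|^2\ge t\|\varphi\|^2-\|\varphi\|^2 .
\]
The image of $\partial$ lies in $Z_{k-1}(\Lambda)$, and so every nonzero eigenvalue of $\partial\partial^*$ is at least $t-1$. The operator $\partial^*\partial$ has the same nonzero eigenvalues, and its kernel is $Z_k(\Lambda)$. The result follows.
\end{proof}

\subsection{Bases of Weight One}

\begin{lem}\label{lem:one}
Let $q\ge3$, $r\ge2$ and $|\cS|<\delta(M)$, and put $\Delta:=\DS$. If $B$ is a basis of $M$ with $w(B)=1$, then the map $\rH_{r-2}(\Delta|B)\to\rH_{r-2}(\Delta)$ is zero.
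\end{lem}

\begin{proof}
Let $S_0$ be the member of $\cS$ contained in $B$. For a nonzero subspace $D$ of $B$, put
\[
\Lambda(D):=\{A\in\Sigma(B): S_0\not\subseteq A\text{ and }D\not\subseteq A\}.
\]
Call $D$ \emph{good} if the map $\rH_{r-2}(\Lambda(D))\to\rH_{r-2}(\Delta)$ is zero. Since $\Lambda(B)=\Delta|B$, we have to show that $B$ is good.

\smallskip
\emph{Step 1. A sum of two good subspaces is good.}
Both $\Lambda(D)$ and $\Lambda(D)\cap\Lambda(D')$ are obtained by deleting at most $3$ subspaces from the complex of the uniform $q$-matroid of rank $r-1$ on $B$. That $q$-matroid has $\delta=q+1>3$. So both are shellable of dimension $r-1$, by Corollary~\ref{cor:main}. In particular, $\rH_{r-3}(\Lambda(D)\cap\Lambda(D'))=0$. Since $\Lambda(D)\cup\Lambda(D')=\Lambda(D+D')$, the Mayer--Vietoris sequence shows that
\[
\rH_{r-2}(\Lambda(D))\oplus\rH_{r-2}(\Lambda(D'))\longrightarrow\rH_{r-2}(\Lambda(D+D'))
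\]
is surjective. This proves the assertion.

\smallskip
\emph{Step 2. A supply of good subspaces.}
Let $W\supset B$ have dimension $r+1$, and put $j(W):=w(W)-1$. For a hyperplane $X$ of $B$, let $a(X,W)$ be the number of bases $B'\ne B$ with $X\subset B'\subset W$. There are $q$ hyperplanes of $W$ other than $B$ that contain $X$. By Lemma~\ref{lem:basic}(d), one of them is dependent if $X+C_W\ne W$, and none is dependent otherwise. Since $C_W\cap B$ is a hyperplane of $C_W$, the condition $X+C_W\neq W$ means that $C_W\cap B\subseteq X$. Thus
\[
a(X,W)=\begin{cases}q-1&\text{if }C_W\cap B\subseteq X,\\ q&\text{otherwise.}\end{cases}
\]
Define $D_W$ to be $B$ if $j(W)\le q-2$, to be $C_W\cap B$ if $j(W)=q-1$, and to be $\{0\}$ if $j(W)\ge q$. In all three cases,
\begin{equation}\label{eq:aj}
a(X,W)>j(W)\iff D_W\not\subseteq X.
\end{equation}

We claim that $D_W$ is good whenever it is nonzero. Let $X$ be a facet of $\Lambda(D_W)$. As seen in Step 1, it is a hyperplane of $B$, and it has weight $0$. Each member of $\cS$ lies in at most one hyperplane of $W$ containing $X$, and for $S_0$ that hyperplane is $B$. So by \eqref{eq:aj}, some basis $B'$ with $X\subset B'\subset W$ has weight $0$. Hence $\Lambda(D_W)$ is contained in the $q$-complex $\Gamma\subseteq\Delta$ generated by the bases of weight $0$ in $W$. Since $\dim W=r+1$, this $\Gamma$ is shellable of dimension $r$. So $\rH_{r-2}(\Gamma)=0$, and the claim follows.

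\smallskip
\emph{Step 3. The subspaces $D_W$ span $B$.}
Let $X$ be any hyperplane of $B$. Each basis other than $B$ that contains $X$ lies in exactly one $W$. Each member of $\cS$ other than $S_0$ lies in at most one $W$. Therefore
\[
\sum_Wa(X,W)=\deg X-1>|\cS|-1\ge\sum_Wj(W).
\]
By \eqref{eq:aj}, some $D_W$ is not contained in $X$. Thus the $D_W$ span $B$, and Steps 1 and 2 show that $B$ is good.
\end{proof}

\subsection{Vanishing of Homology}

\begin{thm}\label{thm:CM}
Let $M$ be a $q$-matroid of rank $r\ge1$, and let $\cS$ be any set of nonzero subspaces with $|\cS|<\delta(M)$.
\begin{enumerate}
\item[(i)] For every $q$, we have $\rH_p(\DS;\ZZ)=0$ for $p<r-2$.
\item[(ii)] If $q\ge3$, then $\DS$ is Cohen--Macaulay over $\QQ$ and has dimension $r$. The bound $\delta(M)$ is the best possible for every $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Delta:=\DS$. Purity and optimality follow from Lemma~\ref{lem:pure}. This settles the case $r=1$, so let $r\ge2$.

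The faces of $\Delta$ of dimension less than $r$ form a $q$-complex $\Delta'$, which is the deletion of $\cS$ from the complex of the truncation of $M$. As $|\cS|<[c+1]<q^{c+1}$, Corollary~\ref{cor:main} shows that $\Delta'$ is shellable of dimension $r-1$. The order complex of $\mathring\Delta$ is obtained from that of $\mathring\Delta'$ by attaching, for each facet $B$, a cone over the nonzero proper subspaces of $B$. So the relative homology vanishes outside degree $r-1$. Hence $\rH_p(\Delta';\ZZ)\to\rH_p(\Delta;\ZZ)$ is surjective for $p\le r-2$. This proves (i). It also shows that the natural map
\[
Z_{r-1}(\Delta)=\rH_{r-2}(\Delta')\longrightarrow\rH_{r-2}(\Delta)
\]
is surjective. Let $K$ be its kernel.

Now let $q\ge3$, and let $\psi\in Z_{r-1}(\Delta)$ be orthogonal to $K$. We show that $\psi=0$. Let $B$ be a basis of $M$. If $w(B)=0$, then $Z_{r-1}(\Delta|B)\subseteq K$, because $B$ is the apex of a cone. If $w(B)=1$, then the same inclusion holds by Lemma~\ref{lem:one}. In both cases $\psi_B$ is orthogonal to $Z_{r-1}(\Delta|B)$. By Lemma~\ref{lem:lower}, $\|\partial\psi_B\|^2$ is at least $q\|\psi_B\|^2$ in the first case, and at least $(q-1)\|\psi_B\|^2$ in the second. It follows that
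\begin{equation}\label{eq:local}
\|\partial\psi_B\|^2\ge\big(q-(q-1)\,w(B)\big)\,\|\psi_B\|^2
\end{equation}
for every basis $B$ of $M$, since the coefficient on the right is negative when $w(B)\ge2$.

Let $X$ run over the faces of $\Delta$ of dimension $r-1$. Then $\|\psi_B\|^2=\sum_{X\subset B}\|\psi_X\|^2$. Moreover, for each $X$ we have $\sum_{B\supset X}w(B)\le|\cS|\le\deg X-1$. Summing \eqref{eq:local} over all bases of $M$, we obtain
\begin{align*}
\sum_B\|\partial\psi_B\|^2&\ge\sum_X\big(q\deg X-(q-1)(\deg X-1)\big)\|\psi_X\|^2\\
&=\sum_X(\deg X)\,\|\psi_X\|^2+(q-1)\|\psi\|^2.
\end{align*}
Lemma~\ref{lem:upper} now forces $\psi=0$. Hence $K=Z_{r-1}(\Delta)$, and so $\rH_{r-2}(\Delta)=0$. Together with (i), this shows that $\mathring\Delta$ has real, and therefore rational, reduced homology only in degree $r-1$.

It remains to consider the other open intervals of $\Delta\cup\{\hat1\}$. An interval between two faces is the poset of nonzero proper subspaces of a vector space, and so it has homology only in its top dimension. The interval between a face $A$ and $\hat1$ is empty if $\dim A=r$. Otherwise it is the poset of nonzero faces of $\Delta_{M/A,\,\cS'}$, where $\cS':=\{(S+A)/A:S\in\cS\}$. The members of $\cS'$ are nonzero, and $|\cS'|<\delta(M/A)$ by Lemma~\ref{lem:basic}(b). So what we have already proved applies to this interval as well.
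\end{proof}

\begin{rem}
It is natural to ask whether $\DS$ is shellable whenever $|\cS|<\delta(M)$. Theorems~\ref{thm:main} and~\ref{thm:bases} show that it is, except possibly when
\[
2\le e\le c-1,\qquad q^e[c]/[e]\le|\cS|<[c+1]-[e],
\]
and some member of $\cS$ is not a basis. We have not settled this range. The proof of Theorem~\ref{thm:main} stops there because a sparse subspace $W$ may have $w(W)\ge\delta(M|W)$. For $q\ge3$, Theorem~\ref{thm:CM} rules out an obstruction in rational homology. For $q=2$, Step 1 of Lemma~\ref{lem:one} breaks down, and we do not know whether $\rH_{r-2}(\DS)$ vanishes in this range.
\end{rem}

\end{document}
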